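\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\one{{\mathbf 1}}

\numberwithin{equation}{section}

\title[A short proof of the fluid limit for zero-range processes]
{A short proof of the fluid limit \\ for the condensing zero-range process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Armend\'ariz, Beltr\'an, Cuesta and Jara: a zero-range process on a finite set, with jump rates that converge to a positive constant, follows an explicit piecewise linear path when time and mass are scaled by the number of particles. We estimate the time integral of the jump rate at each site. The product form of the invariant measures bounds it from above in expectation, and a barrier bounds it from below with high probability. The two bounds match. The rates need not be bounded below by their limit.
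\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the zero-range process \cite{Spitzer}, a site that holds $n$ particles sends one of them to a randomly chosen site at a rate proportional to $g(n)$. For suitable decreasing $g$ the stationary state displays condensation: one site carries a positive fraction of the mass \cite{Evans,GSS}. On a fixed finite graph with $N$ particles, the dynamics of this phenomenon unfolds on several time scales. The motion of the condensate, which is the slowest, is described in \cite{BL12,Seo}. The competition between clusters that precedes it takes place on times of order $N^2$ and is governed by an absorbed diffusion \cite{BJL,BCL}.

The first stage lasts a time of order $N$. For constant rates the process is a closed Jackson network, and its fluid limit is due to Chen and Mandelbaum \cite{CM}. Armend\'ariz, Beltr\'an, Cuesta and Jara \cite{ABCJ} proved that the same limit holds whenever $g(n)\to1$ and $g(n)\ge 1$ for $n\ge1$, and they expressed it through traces of the underlying random walk. The difficulty is that a site with few particles may emit them much faster than a macroscopically occupied one, and one has to show that this has no macroscopic effect.

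The proof in \cite{ABCJ}, the only one we know of, characterizes the limit by a weak differential equation together with a condition of instantaneous exit from certain faces of the simplex. Uniqueness is obtained from specially constructed test functions and from the theory of the oblique reflection problem. The exit condition is verified by a coupling with an open queueing network, started from a suitable gap in a Poisson process.

In this paper we prove the theorem without these tools, and without any compactness argument in path space. Up to a small martingale, the rescaled process is an affine function of its \emph{activity} $\tau^N_t$, the vector of time integrals of $g$ at the different sites. The limit path is the same affine function of an explicit vector $\tau_t$, and we compare the two.
\begin{itemize}
\item \emph{Upper bound, in expectation.} Time averages of the law of the process accumulate at mixtures of product measures. These can be normalized only if their fugacities are at most one, so no site can sustain a mean rate above one. By a maximum principle, $\limsup_N E\tau^N_t\le\tau_t$.
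\item \emph{Lower bound, along paths.} If $\tau^N$ touched a slightly lowered copy of $\tau$ at some site, that site would be macroscopically occupied. Its activity would then be growing too fast for the contact to occur.
\end{itemize}
Together the two bounds give convergence in $L^1$. Apart from Dynkin's formula and Doob's inequality, we only use textbook facts on invariant measures of irreducible Markov chains.

The ingredients have precedents. Averaging over occupation measures, with $\infty$ added to the state space, is the method of Kurtz \cite{Kurtz} and of Hunt and Kurtz \cite{HK}; we need it only at the level of expectations. Chains in which some coordinates are frozen at infinity are the induced chains of Malyshev \cite{Malyshev}. The product form goes back to Jackson \cite{Jackson}, and traffic equations with saturated nodes appear in Goodman and Massey \cite{GM}. The extremal property of $\tau_t$ is a version of the minimality of the regulator in reflection problems, see \cite[Chapter 7]{CY}, and the first contact argument is the usual one for parabolic comparison principles. Our contribution is to combine them into a proof of the theorem. No result of these works, or of \cite{ABCJ}, is assumed.

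The plan is as follows. In \S~\ref{setup} we recall the model and the limit path, and state Theorem~\ref{main}. In \S~\ref{charac} we derive from the maximum principle all that we need about this path, including the fact that it is well defined. The two bounds and the theorem are proved in \S~\ref{fluid}.

\section{Setup and results}\label{setup}

\subsection{The zero-range process}

Let $V$ be a finite set and let $r=(r(i,j))_{i,j\in V}$ be irreducible transition rates with $r(i,i)=0$. Write $\N_0=\{0,1,\dots\}$, and let $g:\N_0\to[0,\infty)$ satisfy
\begin{equation}\label{hyp}
g(0)=0,\qquad g(n)>0\ \text{ for } n\ge1,\qquad \lim_{n\to\infty}g(n)=1.
\end{equation}
The zero-range process $(\eta_s,\,s\ge0)$ is the Markov chain on $\N_0^V$ generated by
\begin{equation}\label{gen}
Lf(\eta)=\sum_{i,j\in V}g(\eta(i))\,r(i,j)\,\big[f(\eta-e_i+e_j)-f(\eta)\big],
\end{equation}
where $(e_i)_{i\in V}$ is the canonical basis of $\R^V$ and the terms with $\eta(i)=0$ are omitted. Put
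\[
\Sigma=\Big\{u\in[0,1]^V:\sum_{i\in V}u(i)=1\Big\},\qquad \Sigma_N=\{u\in\Sigma: Nu\in\N_0^V\}.
\]
If $\eta_0=Nu$ with $u\in\Sigma_N$, we set $\zeta^N_t=\eta_{Nt}/N$ and call $\P^N_u$ the law of $\zeta^N$ on the Skorokhod space $D(\R_+,\Sigma)$.

Inequalities between vectors are coordinatewise, a number is identified with the corresponding constant vector, and $\|\cdot\|$ is the maximum norm. The support of $u\in\Sigma$ is $\mathcal S(u)=\{i:u(i)>0\}$.

\subsection{Trace process}

For nonempty $A\subseteq V$ and $j\in A$, let $h^A_j(k)$ be the probability that the random walk with rates $r$, started from $k\in V$, first visits $A$ at the site $j$. Thus $h^A_j=e_j$ on $A$, and $\sum_{j\in A}h^A_j=1$. The trace of the walk on $A$ (see \cite[\S 6]{BL10}) has rates
\begin{equation}\label{trace}
r^A(i,j)=\sum_{k\in V}r(i,k)\,h^A_j(k),\qquad i,j\in A,\ i\ne j.
\end{equation}
Define $\lambda^A\in\R^V$ by
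\begin{equation}\label{lambda}
\lambda^A(i)=\sum_{j\in A\setminus\{i\}}\big[r^A(j,i)-r^A(i,j)\big]\ \text{ for } i\in A,\qquad \lambda^A(i)=0\ \text{ for } i\notin A.
\end{equation}
The coordinates of $\lambda^A$ add up to zero.

\subsection{Minimal $r$-absorbing sets}

The following notions are those of \cite{ABCJ}.

\begin{definition}
A set $A\subseteq V$ is $r$-absorbing if $\lambda^{A\cup\{j\}}(j)\le0$ for every $j\in V\setminus A$; in particular $V$ is $r$-absorbing. For $S\subseteq V$, $\mathcal A(S)$ denotes the intersection of the $r$-absorbing sets that contain $S$.
\end{definition}

The construction of the limit requires two properties, also found in \cite{ABCJ}. We give a direct proof in \S~\ref{pfabs}.

\begin{lemma}\label{abs}\leavevmode
\begin{itemize}
\item[a)] Let $A$ be $r$-absorbing with $|A|\ge2$. If $j\in A$ and $\lambda^A(j)\le0$, then $A\setminus\{j\}$ is $r$-absorbing.
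\item[b)] If $S\neq\varnothing$, then $\mathcal A(S)$ is $r$-absorbing and $\lambda^{\mathcal A(S)}>0$ on $\mathcal A(S)\setminus S$.
\end{itemize}
\end{lemma}

\subsection{The fluid limit}\label{limit}

Given $u\in\Sigma$, start from $T_0=0$ and $v_0=u$. Once $T_k$ and $v_k\in\Sigma$ are known, let $A_k=\mathcal A(\mathcal S(v_k))$. If $\lambda^{A_k}=0$, put $T_{k+1}=\infty$ and stop. Otherwise let
\[
T_{k+1}=T_k+\min\Big\{-\frac{v_k(i)}{\lambda^{A_k}(i)}:\lambda^{A_k}(i)<0\Big\},\qquad v_{k+1}=v_k+(T_{k+1}-T_k)\lambda^{A_k}\in\Sigma.
\]
By Lemma~\ref{abs}\,b), the sites in this minimum belong to $\mathcal S(v_k)$, so $T_{k+1}>T_k$. If the minimum is attained at $j$, then $\mathcal S(v_{k+1})\subseteq A_k\setminus\{j\}$, and the latter set is $r$-absorbing by Lemma~\ref{abs}\,a). Hence
\begin{equation}\label{nested}
A_0\supsetneq A_1\supsetneq\cdots,
\end{equation}
and the recursion ends after finitely many steps. The limit path of \cite{ABCJ} is
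\begin{equation}\label{path}
\zeta^u_t=v_k+(t-T_k)\lambda^{A_k},\qquad T_k\le t<T_{k+1}.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $\zeta^N$ start from $u_N\in\Sigma_N$, where $u_N\to u\in\Sigma$. Then
\[
\lim_{N\to\infty}E\Big[\sup_{0\le t\le T}\|\zeta^N_t-\zeta^u_t\|\Big]=0\qquad\text{for every } T>0.
\]
In particular, $\P^N_{u_N}$ converges weakly to $\delta_{\zeta^u}$.
\end{theorem}

This contains \cite[Theorem 2.9]{ABCJ}, which has the additional hypothesis that $g(n)\ge1$ for $n\ge1$. The authors note there that their arguments can be adapted to do without it. It plays no role in ours.

\section{Characterization of the fluid limit}\label{charac}

\subsection{A maximum principle}

Let $Q$ be the generator matrix of the random walk. It acts on row vectors by
\[
(xQ)(j)=\sum_{i\in V}\big[x(i)\,r(i,j)-x(j)\,r(j,i)\big],\qquad x\in\R^V.
\]
The coordinates of $xQ$ add up to zero, and
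\begin{equation}\label{touch}
x\ge0 \ \text{ and }\ x(j)=0\quad\Longrightarrow\quad (xQ)(j)\ge0.
\end{equation}

\begin{lemma}\label{max}
Let $A\subseteq V$ be nonempty. If $x\le0$ on $A$ and $xQ\ge0$ on $V\setminus A$, then $x\le0$.
\end{lemma}

\begin{proof}
Suppose that $B=\{j:x(j)>0\}$ is nonempty. It is disjoint from $A$, so
\[
0\le\sum_{j\in B}(xQ)(j)=\sum_{i\notin B,\,j\in B}x(i)\,r(i,j)-\sum_{i\notin B,\,j\in B}x(j)\,r(j,i).
\]
On the right, the first sum is nonpositive. The second is positive, because $B\ne V$ and $r$ is irreducible. This is a contradiction.
\end{proof}

\subsection{Trace and traffic equations}

Fix a nonempty $A\subseteq V$. Applying Lemma~\ref{max} to $\pm x$, we see that the linear map $x\mapsto(x|_A,(xQ)|_{V\setminus A})$ of $\R^V$ is injective, hence bijective. So there is a unique solution $\phi^A$ of the traffic equations
\begin{equation}\label{traffic}
\phi^A=1\ \text{ on } A,\qquad \phi^AQ=0\ \text{ on } V\setminus A.
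\end{equation}
Lemma~\ref{max}, applied to $-\phi^A$, gives $\phi^A\ge0$.

\begin{lemma}\label{flux}
We have $\lambda^A=\phi^AQ$.
\end{lemma}

\begin{proof}
Both sides vanish outside $A$. Fix $i\in A$ and view $h=h^A_i$ as a column vector. By the Markov property, $Qh=0$ outside $A$. By \eqref{trace} and the identity $1-h=\sum_{j\in A\setminus\{i\}}h^A_j$,
\[
(Qh)(j)=r^A(j,i)\ \text{ for } j\in A\setminus\{i\},\qquad (Qh)(i)=-\sum_{j\in A\setminus\{i\}}r^A(i,j).
\]
Since $h=e_i$ on $A$, \eqref{traffic} yields
$(\phi^AQ)(i)=(\phi^AQ)h=\phi^A(Qh)=\sum_{j\in A}(Qh)(j)=\lambda^A(i)$.
\end{proof}

\begin{lemma}\label{equiv}
For $j\notin A$ and $B=A\cup\{j\}$,
\[
\lambda^{B}(j)\le0\quad\iff\quad\phi^A\le\phi^{B}\quad\iff\quad\phi^A(j)\le1.
\]
In particular, a nonempty set $A$ is $r$-absorbing if and only if $\phi^A\le1$.
\end{lemma}

\begin{proof}
The vector $x=\phi^B-\phi^A$ satisfies
\[
x=0\text{ on }A,\qquad xQ=0\text{ on }V\setminus B,\qquad (xQ)(j)=\lambda^B(j),\qquad x(j)=1-\phi^A(j).
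\]
If $\lambda^B(j)\le0$, then $x\ge0$ by Lemma~\ref{max} for $-x$ and the set $A$. If $\phi^A(j)\le1$, then $x\ge0$ by the same lemma for the set $B$. Conversely, let $x\ge0$. Then $\phi^A(j)\le1$. Also $xQ\ge0$ on $A$ by \eqref{touch}, and since the coordinates of $xQ$ add up to zero, $\lambda^B(j)\le0$.
\end{proof}

\subsection{Proof of Lemma \ref{abs}}\label{pfabs}

Under the hypotheses of a), Lemma~\ref{equiv} gives $\phi^{A\setminus\{j\}}\le\phi^A\le1$, so $A\setminus\{j\}$ is $r$-absorbing.

For b), choose $A$ minimal for inclusion among the $r$-absorbing sets that contain $S$. By a), $\lambda^A>0$ on $A\setminus S$. It remains to show that $A$ is contained in any $r$-absorbing $B\supseteq S$. Let $x=\phi^A-\phi^B$. On $B$ we have $x=\phi^A-1\le0$, and outside $B$ we have $xQ=\lambda^A\ge0$. Hence $x\le0$ by Lemma~\ref{max}. If there were a site $j\in A\setminus B$, then $x(j)=1-\phi^B(j)\ge0$, so $x(j)=0$. Now \eqref{touch} for $-x$ would give $\lambda^A(j)=(xQ)(j)\le0$, which is false. \qed

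\subsection{Activity of the limit path}

With the notation of \S~\ref{limit}, let $\tau:\R_+\to\R^V$ be the continuous path with $\tau_0=0$ that has velocity $\phi^{A_k}$ on $(T_k,T_{k+1})$. The sets $A_k$ are $r$-absorbing, so Lemmas~\ref{flux} and~\ref{equiv} give
\begin{equation}\label{tau}
\zeta^u_t=u+\tau_tQ,\qquad 0\le\tau_t-\tau_s\le t-s\qquad\text{for } 0\le s\le t.
\end{equation}
Thus $x=\tau_t$ satisfies $x\le t$ and $u+xQ\ge0$. It is the largest such vector.

\begin{proposition}\label{largest}
If $x\le t$ and $u+xQ\ge0$, then $x\le\tau_t$.
\end{proposition}

\begin{proof}
Let $T_k\le t<T_{k+1}$. By \eqref{nested}, $\tau_t=t$ on $A_k$, so $x-\tau_t\le0$ there. Outside $A_k$ we have $\zeta^u_t=0$, so $(x-\tau_t)Q=u+xQ-\zeta^u_t\ge0$. Apply Lemma~\ref{max}.
\end{proof}

\section{Fluid limit for the zero-range process}\label{fluid}

We work from now on under the hypotheses of Theorem~\ref{main}.

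\subsection{Martingale decomposition}

Define the activity of the process by
\[
\tau^N_t(i)=\int_0^tg(\eta_{Ns}(i))\,ds,\qquad i\in V.
\]
Its coordinates are nondecreasing and Lipschitz with constant $K=\sup_n g(n)\in[1,\infty)$. Dynkin's formula for the coordinate functions reads $\zeta^N_t=u_N+\tau^N_tQ+M^N_t$, where $M^N$ is a martingale with $M^N_0=0$. Its jumps have size $1/N$ and occur at rate $O(N)$, so $E\|M^N_T\|^2=O(T/N)$. Setting $R^N_t=u_N-u+M^N_t$ and using Doob's inequality, we obtain
\begin{equation}\label{dec}
\zeta^N_t=u+\tau^N_tQ+R^N_t,\qquad \lim_{N\to\infty}E\Big[\sup_{t\le T}\|R^N_t\|\Big]=0\quad\text{for every }T>0.
\end{equation}

\subsection{Upper bound}

The space $\Omega=(\N_0\cup\{\infty\})^V$ is countable, compact and metrizable. With the conventions $g(\infty)=1$ and $\infty\pm1=\infty$, formula \eqref{gen} defines a Markov chain on $\Omega$ with bounded rates. Since $g(n)\to1$, $Lf$ is continuous whenever $f$ is.

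A measure $m$ with finite point masses is called invariant if $\int Lf\,dm=0$ whenever $f$ is the indicator of a point. We use the following standard fact \cite[Theorems 3.5.2 and 3.5.3]{Norris}: \emph{if an irreducible chain with bounded rates on a countable set has an invariant probability, then every invariant measure is a multiple of it.}

\begin{lemma}\label{speed}
Let $\nu$ be an invariant probability on $\Omega$ with $\nu(\N_0^V)=0$. Then $\int g(\eta(i))\,d\nu\le1$ for all $i\in V$.
\end{lemma}

\begin{proof}
Jumps do not change the set of infinite coordinates. Conditioning on this set, we may assume that $\nu$ is carried by
\[
\Omega_S=\{\eta\in\Omega:\eta(i)=\infty\text{ if and only if }i\in S\}
\]
for some nonempty $S\subseteq V$. The chain is irreducible on $\Omega_S$. Indeed, as $g(n)>0$ for $n\ge1$, a particle can be carried from an occupied site to any other site, and carrying it to or from $S$ changes a single finite coordinate by one.

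Write $\phi=\phi^S$ and consider the measure on $\Omega_S$ given by
\[
m(\eta)=\prod_{j\notin S}\ \prod_{n=1}^{\eta(j)}\frac{\phi(j)}{g(n)}.
\]
It is nonnegative and not zero, and it satisfies
\begin{equation}\label{shift}
g(\xi(i)+1)\,m(\xi+e_i)=\phi(i)\,m(\xi),\qquad \xi\in\Omega_S,\ i\in V;
\end{equation}
for $i\in S$ both sides equal $m(\xi)$. If $f$ has finite support in $\Omega_S$, the change of variables $\eta=\xi+e_i$ gives
\[
\int Lf\,dm=\sum_{\xi}m(\xi)\sum_{i,j}\phi(i)\,r(i,j)\big[f(\xi+e_j)-f(\xi+e_i)\big]=\sum_\xi m(\xi)\sum_j(\phi Q)(j)\,f(\xi+e_j).
\]
The last inner sum vanishes: $(\phi Q)(j)=0$ for $j\notin S$, while $\xi+e_j=\xi$ for $j\in S$, and the coordinates of $\phi Q$ add up to zero. So $m$ is invariant, and therefore it is a positive multiple of $\nu$.

In particular $m$ is finite, so $\sum_k\prod_{n=1}^k(\phi(j)/g(n))<\infty$ for each $j\notin S$. Since $g(n)\to1$, this forces $\phi(j)\le1$. Summing \eqref{shift} over $\xi$, we conclude that $\int g(\eta(i))\,d\nu=\phi(i)\le1$ for all $i\in V$.
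\end{proof}

\begin{proposition}\label{upper}
For all $t>0$ and $i\in V$, $\limsup_{N}E\tau^N_t(i)\le\tau_t(i)$.
\end{proposition}

\begin{proof}
Let $x$ be the limit of a subsequence of the bounded sequence of vectors $E\tau^N_t$. Taking expectations in \eqref{dec} shows that $u+xQ\ge0$. By Proposition~\ref{largest}, it suffices to prove that $x\le t$.

Along a further subsequence, the probability measures
\[
\nu_N=\frac1{Nt}\int_0^{Nt}P(\eta_s\in\cdot\,)\,ds
\]
converge weakly on $\Omega$ to some $\nu$. Each $\eta\in\N_0^V$ is an isolated point of $\Omega$, and $\nu_N(\eta)=0$ for large $N$, so $\nu(\N_0^V)=0$. For continuous $f$,
\[
\int Lf\,d\nu=\lim_N\int Lf\,d\nu_N=\lim_N\frac{Ef(\eta_{Nt})-f(\eta_0)}{Nt}=0.
\]
The indicator of a point is a bounded pointwise limit of continuous functions, so $\nu$ is invariant by dominated convergence. Lemma~\ref{speed} now gives
\[
x(i)=\lim_N\, t\int g(\eta(i))\,d\nu_N=t\int g(\eta(i))\,d\nu\le t.\qedhere
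\]
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{lower}
For all $t>0$ and $i\in V$, $\lim_{N}E\big[(\tau_t(i)-\tau^N_t(i))^+\big]=0$.
\end{proposition}

\begin{proof}
Let $\mu$ be the invariant distribution of the random walk. It is strictly positive and spans the kernel of $x\mapsto xQ$, so the range of this map consists of all vectors with zero sum. Choose $w$ with $u+wQ=\mu$. Subtracting a multiple of $\mu$, we may assume that all coordinates of $w$ are negative.

Fix $\epsilon\in(0,1)$, put $\delta=\frac\epsilon3\min_j\mu(j)$, and define the barrier $b_s=(1-\epsilon)\tau_s+\epsilon w$. By \eqref{tau}, its coordinates grow at rate at most $1-\epsilon$, and
\begin{equation}\label{barrier}
u+b_sQ=(1-\epsilon)\zeta^u_s+\epsilon\mu\ge3\delta,\qquad s\ge0.
\end{equation}
Take $N$ so large that $g(n)\ge1-\epsilon$ for $n\ge\delta N$. We claim that, on the event $G_N=\{\sup_{s\le t}\|R^N_s\|\le\delta\}$,
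\[
\tau^N_s(j)>b_s(j)\qquad\text{for all } s\in[0,t] \text{ and } j\in V.
\]
This is true for $s=0$. If the claim fails, let $s_1\in(0,t]$ be the first time at which it does, so that $\tau^N_{s_1}\ge b_{s_1}$ with equality at some site $j$. By \eqref{touch} and \eqref{barrier},
\[
(u+\tau^N_{s_1}Q)(j)\ge(u+b_{s_1}Q)(j)\ge3\delta.
\]
By continuity, $(u+\tau^N_sQ)(j)\ge2\delta$ on some interval $[s_0,s_1]$ with $0\le s_0<s_1$. On this interval \eqref{dec} gives $\zeta^N_s(j)\ge\delta$, so $\tau^N_s(j)$ grows at rate at least $1-\epsilon$, and $\tau^N_s(j)-b_s(j)$ is nondecreasing. But this difference is positive at $s_0$ and zero at $s_1$. The claim follows.

Since $\tau_t\le t$ and $\tau^N_t\ge0$, we deduce that
\[
E\big[(\tau_t(i)-\tau^N_t(i))^+\big]\le\epsilon\,(t+\|w\|)+t\,P(G_N^c).
\]
By \eqref{dec}, $P(G_N^c)\to0$. Let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

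By Propositions~\ref{upper} and~\ref{lower}, for each $t$ and $i$,
\[
E\big|\tau^N_t(i)-\tau_t(i)\big|=E\tau^N_t(i)-\tau_t(i)+2E\big[(\tau_t(i)-\tau^N_t(i))^+\big]\longrightarrow0.
\]
Both $\tau^N$ and $\tau$ are $K$-Lipschitz, so for every $n\ge1$
\[
\sup_{t\le T}\|\tau^N_t-\tau_t\|\le\frac{2KT}{n}+\sum_{k=1}^n\|\tau^N_{kT/n}-\tau_{kT/n}\|.
\]
Taking expectations, and letting $N\to\infty$ and then $n\to\infty$, we get $E\sup_{t\le T}\|\tau^N_t-\tau_t\|\to0$. By \eqref{tau} and \eqref{dec},
\[
\zeta^N_t-\zeta^u_t=(\tau^N_t-\tau_t)Q+R^N_t,
\]
and the first assertion of the theorem follows. Locally uniform convergence implies convergence in the Skorokhod topology, so $\zeta^N\to\zeta^u$ in probability in $D(\R_+,\Sigma)$. This gives the second assertion. \qed

\end{document}
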